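\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[cm,headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\om{\omega}
\newcommand\sg{\sigma}
\newcommand\vp{\varphi}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\M{\mathbb M}
\newcommand\mc{\mathcal}
\newcommand\wt{\widetilde}
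\newcommand\W[1]{\textup{(W$_{#1}$)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Whitney-type extension theorems for mappings into Banach lattices]{On Whitney-type extension theorems for mappings into Banach lattices and spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In 2025 M.~Johanis proved that the $C^{1,\om}$ and $C^2$ versions of the Whitney extension theorem fail for mappings from infinite-dimensional Banach spaces into spaces with well-complemented euclidean subspaces, whereas the former survives for injective targets.
We settle the case where the target is a separable infinite-dimensional Banach lattice.
Unless it is isomorphic to $c_0$, both versions fail on every infinite-dimensional domain; for $c_0$ both hold on $\ell_2$.
In particular they fail for $C[0,1]$, where even a mapping that satisfies Whitney's conditions of all orders may have no extension with a uniformly continuous derivative.
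We also show that this characterisation of $c_0$ is false without the lattice assumption.
\end{abstract}
\maketitle

\section{Introduction}

The extension theorems of H.~Whitney \cite{Wh} and G.~Glaeser \cite{Gl} describe the restrictions of $C^k$ and $C^{k,\om}$-smooth mappings to closed subsets of $\R^n$, and the target may be any Banach space.
For real functions on a Hilbert space the $C^{1,1}$ version is due to J.~C.~Wells \cite{We}.
The $C^{1,\om}$ version, also on suitable super-reflexive spaces, is due to D.~Azagra and C.~Mudarra \cite{AM}; see also \cite{JKZ}.
For the $C^1$ theory we refer to \cite{JZ} and to the recent paper \cite{Wa}.

M.~Johanis \cite{J} discovered that on infinite-dimensional domains the target matters.
The scalar $C^{1,\om}$ theorems pass to injective targets.
On the other hand, the $C^{1,1}$ and $C^2$ theorems fail for ``somewhat euclidean'' targets, and the $C^{1,\om}$ theorems fail for sufficiently euclidean ones, i.e.\ those containing uniformly complemented copies of $\ell_2^n$ \cite[Theorems~23--25]{J}.
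These obstructions are finite-dimensional, so they cannot distinguish $c_0$ or $C[0,1]$ from $\ell_\infty$.
Our aim is to close the gap between the positive and the negative results in the class of separable Banach lattices.
(The terminology is recalled in Section~\ref{s:def}.)

\begin{theorem}\label{t:main}
Let $X$ be an infinite-dimensional Banach space, $Y$ a separable infinite-dimensional Banach lattice, and $\om$ a finite non-degenerate modulus.
\begin{enumerate}
\item[(a)] If $Y$ is not isomorphic to $c_0$, then neither the $C^{1,\om}$ nor the $C^2$ Whitney extension theorem holds for $(X,Y)$.
\item[(b)] If $X$ is separable, then the $C^{1,\om}$ Whitney extension theorem holds for $(X,Y)$ if and only if it holds for $(X,\R)$ and $Y$ is isomorphic to $c_0$.
\item[(c)] The $C^2$ Whitney extension theorem holds for $(\ell_2,Y)$ if and only if $Y$ is isomorphic to $c_0$.
\end{enumerate}
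\end{theorem}

The main step is a new, infinite-dimensional obstruction, which concerns the derivatives of the mapping rather than its values (Theorem~\ref{t:CK}).
It applies to every separable space containing $C(\Omega)$, where $\Omega$ denotes the ordinal interval $[0,\om_0^{\om_0}]$.
Its conclusion is stronger than those of \cite[Theorems~23--25]{J} taken together: one mapping on a bounded set satisfies Whitney's conditions of all orders and has no $C^{1,+}$-smooth extension near the origin.
This is in contrast with Lipschitz extensions, since $C[0,1]$ is an absolute Lipschitz retract \cite[Chapter~1]{BL}.
The results for the individual classes of targets are collected below.
\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|l||c|c|c|}
\hline
$Y$ & $X$ & $C^{1,\om}$ ($\om\ne0$ concave), $C^2$ & reference\\
\hline
separably injective, e.g.\ $c_0$, $\ell_\infty$ & $\ell_2$ & YES & Th.~\ref{t:pos1}, \ref{t:pos2}\\
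$\mc L_\infty$-space with the Schur property & $\ell_2$ & YES & Th.~\ref{t:pos1}, \ref{t:pos2}\\
lattice not isomorphic to an AM-space & $\dim X=\infty$ & NO & Th.~\ref{t:lat}\\
separable, containing $C(\Omega)$, e.g.\ $C[0,1]$ & $\dim X=\infty$ & NO & Th.~\ref{t:CK}\\
\hline
\end{tabular}
\end{center}
The first row includes $Y=\R$, for which the $C^2$ case is \cite[Problem~18]{J}.
By the second and the fourth row, the good targets for $\ell_2$ coincide neither with the separably injective spaces nor with the $\mc L_\infty$-spaces.
We do not obtain a description of all good targets outside the class of separable lattices.

Several ideas come from earlier work.
Sampling a mapping on a net and prescribing the derivative by means of small balls is taken from \cite[Lemma~22]{J}.
Section~\ref{s:lat} develops the use of the coordinatewise absolute value in \cite[Lemma~19]{J}, which originates in \cite{We-th}; discrete cubes serve a related purpose in \cite{N}.
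Splitting the convergent sequences in a countable compact space into two classes, as in Section~\ref{s:CK}, is familiar from linear extension problems, see \cite{Am}, \cite{Z}, \cite{CCKY}.
Cut-off functions depending on the tails of a vector, used in Section~\ref{s:pos}, go back to N.~Moulis \cite{Mo}.

\section{Basic definitions and auxiliary statements}\label{s:def}

We work with real Banach spaces and follow the notation of \cite{J}.
Thus $U(x,r)$ and $B(x,r)$ are the open and the closed ball, and $B_X=B(0,1)$.
A modulus is a non-decreasing $\om\colon[0,+\infty)\to[0,+\infty]$ with $\om(0)=\om(0+)=0$.
It is non-degenerate if $\liminf_{t\to0+}\om(t)/t>0$, which is the case for every non-zero concave modulus.
A mapping is $C^{1,+}$-smooth if its Fréchet derivative is uniformly continuous, and $C^{1,\om}$-smooth if the derivative has modulus of continuity $M\om$ for some $M>0$.
The letter $C$ stands for constants that may change from one occurrence to the next.

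\begin{definition}
Let $A\subset X$, $f_0=f\colon A\to Y$, and $k\in\N$.
Given mappings $f_j$, $1\le j\le k$, from $A$ to the continuous symmetric $j$-linear mappings $X^j\to Y$, put
\[
r_j(x,y)=\norm{y-x}^{j-k}\Bigl\|f_j(y)-\sum_{l=0}^{k-j}\frac1{l!}f_{j+l}(x)[\underbrace{y-x,\dots,y-x}_{l},\cdot,\dots,\cdot]\Bigr\|,\qquad 0\le j\le k,
\]
for distinct $x,y\in A$.
The mapping $f$ satisfies one of the following conditions if the $f_j$ can be chosen so that for all $j$:
\begin{itemize}
\item \W{k}: $r_j(x,y)\to0$ as $x,y\to a$, for each $a\in A$;
\item \W{k,+}: $r_j(x,y)\to0$ uniformly as $\norm{y-x}\to0$;
\item \W{k,\om}: $r_j(x,y)\le\om(\norm{y-x})/(k-j)!$.
\end{itemize}
Condition \W{k,1} means \W{k,\om} with $\om(t)=Mt$ for some $M$.
The $C^{1,\om}$, resp.\ $C^2$ Whitney extension theorem \emph{holds for $(X,Y)$} if every mapping from a closed subset of $X$ into $Y$ that satisfies \W{1,\om}, resp.\ \W2 has a $C^{1,\om}$-smooth, resp.\ $C^2$-smooth extension to $X$.
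\end{definition}

\begin{fact}[\cite{We}, \cite{AM}, {\cite[Theorem~2, Remark~3(d)]{JKZ}}]\label{f:scal}
There is $C>0$ such that if $\om$ is a concave modulus, $A\subset\ell_2$, and $f\colon A\to\R$ satisfies \W{1,\om}, then $f$ has an extension $g$ to $\ell_2$ such that $Dg=f_1$ on $A$ and $Dg$ has modulus $C\om$.
\end{fact}

\begin{fact}[G.~Pisier]\label{f:Pis}
For every super-reflexive space $X$ there is $K_X$ with the following property.
If $\xi_1,\dots,\xi_N$ are independent finitely-valued random variables and $g$ is an $X$-valued function of them with $\E g=0$, then
\[
\E\Bigl\|\sum_{j=1}^N\E(g\mid\xi_j)\Bigr\|^2\le K_X^2\,\E\norm g^2.
\]
\end{fact}
\begin{proof}
Realise $\xi_j$ as a function of the $j$th coordinate of the group $\mathbb T^\N$, and let $m$ be the Haar measure on $\mathbb T$.
The space $X$ does not contain $\ell_1^n$'s uniformly, so by \cite[Theorem~1.2]{P} every convolution semigroup of symmetric probability measures acts as a holomorphic semigroup on the complexification of $L_2(\mathbb T^\N;X)$.
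Apply this to the measures $(e^{-t}\de_1+(1-e^{-t})m)^{\otimes\N}$.
On functions of the first $N$ coordinates the semigroup has the form $S_z=\sum_{k=0}^Ne^{-kz}\Pi_k$, where $\Pi_1g=\sum_j\E(g\mid\xi_j)$.
Take $a>0$ so large that the segment $a+i[-\pi,\pi]$ lies in the sector of holomorphy.
Then $\Pi_1=\frac1{2\pi}\int_{-\pi}^\pi e^{a+is}S_{a+is}\,\mathrm ds$ is bounded independently of $N$.
\end{proof}

Our counterexamples are all assembled in the same way.
Let $X_0$ be an infinite-dimensional closed subspace of $X$, and let $b_i\in X_0$, $i\in\N$, be unit vectors with mutual distances at least $1$.
For $l,i\in\N$ and $r=4^{-l}$ we call the ball $B(8rb_i,2r)$ a \emph{site of size $r$}.
Its distance from $0$ and from every other site is at least $r$.
Every neighbourhood of $0$ contains all the (infinitely many) sites of any sufficiently small size.

Let $V$ be a finite set of unit vectors in a Hilbert space and let $V_0\subset V$.
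We \emph{place $(V,V_0)$ at the site} $B(8rb_i,2r)$ as follows.
By the Dvoretzky theorem there is a linear $E\colon\operatorname{span}V\to X_0$ with $\frac12\norm v\le\norm{Ev}\le\norm v$.
Put $a_v=8rb_i+rEv$ for $v\in V$, and fix $\rho\in(0,r]$ not exceeding one third of any distance between these points.
The balls $B(a_v,\rho)$, $v\in V_0$, are called \emph{cells}.
They lie in the site, and for distinct $v,v'\in V_0$
\begin{equation}\label{e:cells}
\norm{x-y}\ge\max\bigl\{\rho,\tfrac r6\norm{v-v'}\bigr\}\quad\text{whenever }x\in B(a_v,\rho),\ y\in B(a_{v'},\rho).
\end{equation}
If one pair is placed at each site, then the union of $\{0\}$ and all the cells is bounded and closed.

\section{Some positive results}\label{s:pos}

A Banach space $Y$ is separably injective if there is $\lambda$ such that every operator $T$ from a subspace of a separable Banach space $Z$ into $Y$ extends to $Z$ with norm at most $\lambda\norm T$.
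Examples are the injective spaces and, by Sobczyk's theorem, $c_0$; see \cite{ACCGM}.
The space $Y$ is an $\mc L_\infty$-space if there is $\lambda$ such that each finite-dimensional subspace of $Y$ lies in a subspace $\lambda$-isomorphic to some $\ell_\infty^n$.
In this section we regard $Y$ as a subspace of $\ell_\infty(\Ga)$ and write $f^\ga$ for the coordinates of a mapping $f$.

\begin{proposition}\label{p:transfer}
Let $X$ be separable, $Y$ separably injective, and $\om$ a finite modulus.
If the $C^{1,\om}$ Whitney extension theorem holds for $(X,\R)$, then it holds for $(X,Y)$.
\end{proposition}
\begin{proof}
Let $A\subset X$ be closed and $a\in A$.
Consider the scalar pairs $(g,g_1)$ that satisfy \W{1,M\om} on $A$ for some $M$.
They form a Banach space $\mc W$ with the norm $\abs{g(a)}+\norm{g_1(a)}+\min M$.
The space $C^{1,\om}(X)$ is a Banach space with the analogous norm; let $\mc N$ be its closed subspace of functions vanishing on $A$.
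By the assumption, extension defines a linear mapping $\mc W\to C^{1,\om}(X)/\mc N$.
Evaluations at points of $A$ are continuous on both spaces, so this mapping has a closed graph and is bounded.

Hence if $f\colon A\to Y$ satisfies \W{1,\om}, then the functions $f^\ga$ have extensions that form a bounded subset of $C^{1,\om}(X)$.
By \cite[Lemma~8]{J} these are the coordinates of a $C^{1,\om}$-smooth $G\colon X\to\ell_\infty(\Ga)$.
The closed span $Z$ of $G(X)$ is separable, so the inclusion $Z\cap Y\to Y$ extends to an operator $P\colon Z\to Y$.
Then $P\circ G$ extends $f$.
\end{proof}

On $H=\ell_2$ we can allow more targets and obtain more smoothness.

\begin{definition}
We call $Y$ \emph{admissible} if it is separably injective, or if it is an $\mc L_\infty$-space and every operator from $H$ to $Y$ is compact.
\end{definition}

In the rest of this section the constants $C$ depend only on $Y$.
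We first treat finite sets approximately.

\begin{lemma}\label{l:finite}
Let $Y$ be admissible, $\om$ a concave modulus, $S\subset H$ finite and non-empty, $\ve>0$, and let $f\colon S\to Y$ satisfy \W{1,\om}.
Then there is $F\in C^2(H;Y)$ such that $DF$ has modulus $C\om$, and $\norm{F-f}\le\ve$, $\norm{DF-f_1}\le\ve$ on $S$.
\end{lemma}
\begin{proof}
Let $g^\ga$ be the extension of $f^\ga$ from Fact~\ref{f:scal}.
Choose a subspace $H_\ga$ of dimension $n=2\abs S$ that contains $S$ and the gradients of $g^\ga$ at the points of $S$.
Let $\pi_\ga$ be the orthogonal projection onto $H_\ga$.
Fix $\tau>0$ and a radial $C^\infty$-smooth probability density $\rho$ on $\R^n$ supported in $B(0,\tau)$, and put
\[
G^\ga(x)=\int_{H_\ga}g^\ga(\pi_\ga x-z)\rho(z)\,\mathrm dz.
\]
Then $DG^\ga$ has modulus $C\om$.
For $a\in S$ we have $\pi_\ga a=a$ and $Dg^\ga(a)\circ\pi_\ga=Dg^\ga(a)$.
As $\rho$ is even, it follows that
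\[
\abs{G^\ga(a)-f^\ga(a)}\le C\tau\om(\tau),\qquad\norm{DG^\ga(a)-f_1^\ga(a)}\le C\om(\tau).
\]
Moving $k=1,2$ derivatives onto $\rho$ and using $\int D^k\rho=0$ we get $\norm{D^{k+1}G^\ga(x)}\le C\om(\tau)\int\norm{D^k\rho}$.
This bound depends neither on $\ga$ nor on $x$.
By Taylor's formula $G=(G^\ga)\in C^2(H;\ell_\infty(\Ga))$, and $DG$ has modulus $C\om$.

Put $D=f(S)\cup\bigcup_{a\in S}f_1(a)(B_H)\subset Y$ and let $Z$ be the closed span of $D\cup G(H)$.
There is an operator $P\colon Z\to Y$ with $\norm P\le\lambda$ and $\norm{Py-y}\le\tau$ for $y\in D$.
Indeed, if $Y$ is separably injective, we extend the inclusion $Z\cap Y\to Y$.
Otherwise $D$ is relatively compact.
A finite $\frac\tau{1+\lambda}$-net of $D$ then lies in a subspace of $Y$ that is $\lambda$-isomorphic to some $\ell_\infty^m$, and we use a projection of $\ell_\infty(\Ga)$ onto this subspace of norm at most $\lambda$.
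If $\tau$ is small, then $F=P\circ G$ has the required properties.
\end{proof}

To glue these mappings we use partitions of unity whose derivatives are controlled in the $\ell_1$-norm.
Let $P_n$ be the projection of $H$ onto the span $H_n$ of the first $n$ basis vectors.

\begin{lemma}\label{l:part}
There is a locally finite $C^\infty$-smooth partition of unity $\{\psi_n\}_{n=1}^\infty$ on $H$ such that $\norm{x-P_nx}\le1$ and $\norm x\le\sqrt n$ for $x\in\supp\psi_n$, and the mapping $\psi=(\psi_n)\colon H\to\ell_1$ has bounded first and second derivatives.
\end{lemma}
\begin{proof}
Put $B_n=(1+\frac1n)\mathit{Id}-P_n$ and $s_n(x)=\langle B_nx,x\rangle$.
Then $2\mathit{Id}\ge B_1\ge B_2\ge\dots\ge0$ and $B_nx\to0$ for each $x$.
Let $\vp\in C^\infty(\R)$ be non-increasing, with $\vp=1$ on $(-\infty,\frac12]$ and $\vp=0$ on $[1,+\infty)$.
Set $\lambda_0=0$, $\lambda_n=\vp\circ s_n$, and $\psi_n=\lambda_n-\lambda_{n-1}$.
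On the open set $\{s_m<\frac12\}$ we have $\lambda_n=1$ for all $n\ge m$.
So $\{\psi_n\}$ is a locally finite partition of unity, and $\supp\psi_n\subset\{s_n\le1\}$.

Fix $x\in H$ and $v,w\in B_H$.
We need an absolute bound for the total variation in $n$ of the sequences
\[
D\lambda_n(x)[v]=2\vp'(s_n(x))\langle B_nx,v\rangle,\quad
D^2\lambda_n(x)[v,w]=4\vp''(s_n(x))\langle B_nx,v\rangle\langle B_nx,w\rangle+2\vp'(s_n(x))\langle B_nv,w\rangle.
\]
Let $m$ be the first index with $s_m(x)<1$.
Both sequences vanish for $n<m$.
For $y,z\in\{x,v,w\}$ the Cauchy--Schwarz inequality gives
\[
\sum_{n\ge m}\abs{\langle(B_n-B_{n+1})y,z\rangle}\le s_m(y)^{1/2}s_m(z)^{1/2}\le2.
\]
Thus for $n\ge m$ each factor in the formulas above has supremum and total variation bounded by an absolute constant.
The same is then true of their products.
\end{proof}

\begin{lemma}\label{l:cut}
For every non-empty $D\subset H$ and $r>0$ there is $\theta_{D,r}\in C^\infty(H)$ that equals $1$ where $\dist(\cdot,D)\le r$, equals $0$ where $\dist(\cdot,D)\ge6r$, and satisfies $\norm{D^k\theta_{D,r}}\le Cr^{-k}$ for $k=0,1,2$.
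\end{lemma}
\begin{proof}
By scaling let $r=1$.
The function equal to $1$ on $\{\dist(\cdot,D)\le3\}$ and to $0$ on $\{\dist(\cdot,D)\ge4\}$ satisfies \W{1,\om} with $\om(t)=t$ and $f_1=0$.
Let $\chi$ be its extension from Fact~\ref{f:scal}.
Every point is within distance $2$ of one of the two sets, so $\abs\chi\le C$ and $\norm{D\chi}\le C$.
Put $\chi_n(x)=\int_{H_n}\chi(P_nx-z)\rho_n(z)\,\mathrm dz$, where $\rho_n$ is a $C^\infty$-smooth probability density supported in $B_{H_n}$.
Then $\norm{D^k\chi_n}\le C$ for $k=0,1,2$.
The value of $\chi_n$ at $x\in\supp\psi_n$ is an average of values of $\chi$ on $B(x,2)$.
So by Lemma~\ref{l:part} we may take $\theta_{D,1}=\sum_n\psi_n\chi_n$.
\end{proof}

For a non-empty closed $A\subset H$ write $d(x)=\dist(x,A)$ and $\Delta_j=\theta_{A,6^j}-\theta_{A,6^{j-1}}$, $j\in\mathbb Z$.
On $H\setminus A$ we have
\begin{equation}\label{e:Delta}
\sum_j\Delta_j=1,\qquad\supp\Delta_j\subset\{6^{j-1}\le d\le6^{j+1}\},\qquad\norm{D^k\Delta_j}\le C6^{-jk},\quad k=0,1,2.
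\end{equation}

\begin{theorem}\label{t:pos1}
Let $Y$ be admissible, $\om\ne0$ a concave modulus, $A\subset\ell_2$ closed, and let $f\colon A\to Y$ satisfy \W{1,\om}.
Then $f$ has an extension $F\colon\ell_2\to Y$ such that $DF=f_1$ on $A$, $DF$ has modulus $C\om$, and $F$ is $C^2$-smooth on $\ell_2\setminus A$.
\end{theorem}
\begin{proof}
We may assume that $A\ne\emptyset$.
For $i=(j,n)\in\mathbb Z\times\N$ put $\mu_i(x)=\Delta_j(x)\psi_n(6^{-j}x)$.
On $H\setminus A$ this family is locally finite and its sum is $1$.
By \eqref{e:Delta} and Lemma~\ref{l:part} the $\ell_1$-valued mapping $\mu=(\mu_i)$ satisfies
\begin{equation}\label{e:mu}
\norm{D^k\mu(x)}\le Cd(x)^{-k},\quad k=0,1,2.
\end{equation}
The set $\supp\mu_i$ lies within distance $6^j$ of a compact set, so it is a finite union of sets of diameter at most $3\cdot6^j$.
Hence there is a finite non-empty $S_i\subset A$ with $\dist(\cdot,S_i)\le10\cdot6^j$ on $\supp\mu_i$.
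Let $F_i$ be given by Lemma~\ref{l:finite} for $S_i$ and $\ve=\min\{1,6^j\}\om(6^j)$.
Define $F=f$ on $A$ and $F=\sum_i\mu_iF_i$ on $H\setminus A$.
Then $F$ is $C^2$-smooth on $H\setminus A$.

Write $p_a(y)=f(a)+f_1(a)[y-a]$.
Fix $x\notin A$, put $d=d(x)$ and $B=B(x,d/2)$, and choose $a\in A$ with $\norm{x-a}\le2d$.
If $\supp\mu_i$ meets $B$, then $6^j\le Cd$ and $S_i$ contains a point within distance $Cd$ of $x$.
Comparing $F_i$ with $p_a$ at this point and using the modulus of $DF_i$, we obtain
\begin{equation}\label{e:Fi}
\norm{F_i-p_a}\le Cd\om(d)\quad\text{and}\quad\norm{DF_i-f_1(a)}\le C\om(d)\quad\text{on }B.
\end{equation}
Since $F-p_a=\sum_i\mu_i(F_i-p_a)$, the Leibniz rule and \eqref{e:mu} show that \eqref{e:Fi} holds also for $F$.
They show further that
\begin{equation}\label{e:near}
\norm{DF(y)-DF(x)}\le C\bigl(\om(t)+t\om(d)/d\bigr)\le C\om(t)\quad\text{for }y\in B,\ t=\norm{y-x},
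\end{equation}
where the last step uses concavity.

Now let $b\in A$ be arbitrary and $t=\norm{x-b}$.
Then $d\le t$ and $\norm{a-b}\le3t$.
So \eqref{e:Fi} for $F$ and condition \W{1,\om} give
\[
\norm{F(x)-p_b(x)}\le Ct\om(t),\qquad\norm{DF(x)-f_1(b)}\le C\om(t).
\]
The first inequality holds for $x\in A$ too, whence $DF(b)=f_1(b)$.
Consequently, $\norm{DF(x)-DF(b)}\le C\om(\norm{x-b})$ for all $x\in H$ and $b\in A$.
Finally, if $x\notin A$ and $y\notin B$, then both $x$ and $y$ are within distance $5\norm{y-x}$ of $a$, and we compare $DF(x)$ and $DF(y)$ with $DF(a)$.
Together with \eqref{e:near} this shows that $DF$ has modulus $C\om$.
\end{proof}

\begin{theorem}\label{t:pos2}
If $Y$ is admissible, then the $C^2$ Whitney extension theorem holds for $(\ell_2,Y)$.
\end{theorem}
\begin{proof}
Let $f$ satisfy \W2 on a non-empty closed $A\subset H$.
We first find for each $k\in\N$ a mapping $G_k\in C^1(H;Y)$, $C^2$-smooth on $H\setminus A$, such that $G_k=f$ and $DG_k=f_1$ on $A$ and
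\begin{equation}\label{e:Gk}
\limsup_{x\to b,\ x\notin A}\norm{D^2G_k(x)-f_2(b)}\le C2^{-k}\quad\text{for every }b\in\partial A.
\end{equation}
For $a\in A$ put $q_a(x)=f(a)+f_1(a)[x-a]+\frac12f_2(a)[x-a,x-a]$.
By \W2 there is a closed ball $B_a$ centred at $a$ such that on $A\cap B_a$ we have $\norm{f_2-f_2(a)}\le2^{-k}$ and the pair $(f-q_a,f_1-Dq_a)$ satisfies \W{1,\om} with $\om(t)=2^{-k}t$.
Extend this pair by Theorem~\ref{t:pos1} and add $q_a$.
The resulting $g_a$ satisfies $g_a=f$ and $Dg_a=f_1$ on $A\cap B_a$, and $\norm{D^2g_a-f_2(a)}\le C2^{-k}$ on $H\setminus A$.

Take a locally finite $C^\infty$-smooth partition of unity on $H$ with supports in the sets $\operatorname{Int}B_a$, $a\in A$, and $H\setminus A$ (\cite[Section~VIII.3]{DGZ}).
Let $\vp_a$ be the function that corresponds to $B_a$, and put $G_k=\sum_a\vp_ag_a$.
Near $b\in A$ we have $\sum_a\vp_a=1$, and only the finitely many $a$ with $b\in\supp\vp_a$ matter.
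For these $g_a(b)=f(b)$ and $Dg_a(b)=f_1(b)$.
Hence $G_k(b)=f(b)$, $DG_k(b)=f_1(b)$, and the sum of those terms of $D^2G_k(x)$ that contain a derivative of some $\vp_a$ tends to $0$ as $x\to b$.
This gives \eqref{e:Gk}.

By \eqref{e:Gk} there is an open $U_k\supset A$ with $\norm{D^2(G_{k+1}-G_k)}\le C2^{-k}$ on $U_k\setminus A$.
The set
\[
V_k=\{x\in H;\ d(x)<1/k,\ 2d(x)<\dist(x,H\setminus U_k)\}
\]
is an open neighbourhood of $A$.
For $x\in V_k\setminus A$ there is $a\in A$ such that $\norm{x-a}\le2d(x)$ and the segment $(a,x]$ lies in $U_k\setminus A$.
Integration along it yields
\begin{equation}\label{e:diff}
\norm{D^l(G_{k+1}-G_k)(x)}\le C2^{-k}d(x)^{2-l},\quad l=0,1,2.
\end{equation}
Define $\zeta_k=1$ on $A$ and $\zeta_k=\sum_j\Delta_j\cdot(1-\theta_{H\setminus V_k,6^j})$ on $H\setminus A$ (if $V_k=H$, let $\zeta_k=1$).
Near a point of $A$ only the terms with small $6^j$ occur, so $\zeta_k=1$ on a neighbourhood of $A$.
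Also, $\zeta_k$ is $C^\infty$-smooth, vanishes on a neighbourhood of $H\setminus V_k$, and $\norm{D^l\zeta_k}\le Cd^{-l}$ on $H\setminus A$ for $l\le2$.
Thus by \eqref{e:diff} the mapping $R_k=\zeta_k(G_{k+1}-G_k)$ satisfies $\norm{D^lR_k}\le C2^{-k}$ on $H\setminus A$ for $l\le2$.
Moreover, $R_k$ and $DR_k$ vanish on $A$ and where $d\ge1/k$.

It follows that $F=G_1+\sum_kR_k$ is $C^1$-smooth on $H$ and $C^2$-smooth on $H\setminus A$, and that $F=f$ and $DF=f_1$ on $A$.
For each $m$ we have $F=G_m+\sum_{k\ge m}R_k$ near $A$.
So \eqref{e:Gk} implies that $D^2F(x)\to f_2(b)$ as $x\to b\in A$, $x\notin A$.
Given $b\in A$ and $x\in H$, let $a$ be the point of $A\cap[b,x]$ nearest to $x$.
Using the last limit on $(a,x]$ and \W2 for the pair $a,b$, we obtain
\[
DF(x)-DF(b)=\bigl(DF(x)-DF(a)\bigr)+\bigl(f_1(a)-f_1(b)\bigr)=f_2(b)[x-b,\cdot]+o(\norm{x-b}),\quad x\to b.
\]
Hence $D^2F=f_2$ on $A$.
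Since $f_2$ is continuous, $F\in C^2(H;Y)$.
\end{proof}

\begin{remark}\label{r:BD}
J.~Bourgain and F.~Delbaen \cite{BD} constructed a separable infinite-dimensional $\mc L_\infty$-space with the Schur property.
All operators from $\ell_2$ into it are compact, so it is admissible.
It does not contain $c_0$, and by \cite{Z} it is not separably injective.
Thus Theorem~\ref{t:main} is false for general separable $Y$.
\end{remark}

\section{The case of lattices that are not AM-spaces}\label{s:lat}

By a \emph{cube} we mean a set $Q=\{-1,1\}^I$, $I$ finite, with the Hamming distance $h(u,u')=\abs{\{i;\ u_i\ne u_i'\}}$.
The average over $u\in Q$ is denoted by $\E_u$.
For a mapping $G$ from $Q$ into a normed space we put $\norm G_\infty=\max_u\norm{G(u)}$ and $\Lip G=\max\{\norm{G(u)-G(u')};\ h(u,u')=1\}$.

\begin{definition}\label{d:rough}
A Banach space $Y$ \emph{has rough cubes} if there is $c>0$ such that for arbitrarily small $\eta>0$ there are a cube $Q$ and $g\colon Q\to B_Y$ with the following properties:
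$\norm{g(u)-g(u')}\le\eta\sqrt{h(u,u')}$ for all $u,u'\in Q$, and every $G\colon Q\to Y$ with $\Lip G\le c\eta$ satisfies $\norm{G-g}_\infty\ge c$.
\end{definition}

A Banach lattice satisfies an upper $p$-estimate, $1\le p\le\infty$, if there is $M\ge1$ such that $\norm{\sum y_k}\le M\norm{(\norm{y_k})_k}_p$ for all finite disjoint families $\{y_k\}$.
We use two classical results.
A lattice with an upper $\infty$-estimate is lattice isomorphic to an AM-space (\cite[Section~2.1]{MN}).
If $p$ is the supremum of the exponents for which an infinite-dimensional Banach lattice satisfies an upper estimate, then for each $n$ it contains disjoint positive vectors $2$-equivalent to the canonical basis of $\ell_p^n$ (Krivine's theorem, \cite{Kr}, \cite{Sch}).

\begin{lemma}\label{l:rough}
Every Banach lattice that is not lattice isomorphic to an AM-space has rough cubes.
So does every sufficiently euclidean Banach space.
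\end{lemma}
\begin{proof}
Let $Y$ be such a lattice.
In all the cases below $Q=\{-1,1\}^m$ with $m$ large.

Assume first that $Y$ satisfies an upper $2$-estimate with constant $M$.
Let $\Phi=\Phi(m)$ be the supremum of $\norm{\sum_{k=1}^my_k}$ over disjoint $y_k\ge0$ in $B_Y$.
There is no upper $\infty$-estimate, so $\Phi(m)\to\infty$.
Choose such $y_k$ with $\norm{\sum y_k}\ge\frac34\Phi$, and put $g(u)=\frac1\Phi\sum u_ky_k$, $\eta=2M/\Phi$, and $c=\frac1{4M}$.
The first property in Definition~\ref{d:rough} is clear.
If $\Lip G\le c\eta$, then the vectors $g_k=\Phi\,\E_uu_kG(u)$ have norm at most $\frac14$.
Put $z=\Phi\,\E_u\abs{g(u)-G(u)}$.
Then $\abs{y_k-g_k}\le z$, and so $y_k\le y_k\wedge z+y_k\wedge\abs{g_k}$.
By disjointness $\sum y_k\le z+\sum y_k\wedge\abs{g_k}$, and the last sum has norm at most $\Phi/4$.
Hence $\norm{G-g}_\infty\ge\norm z/\Phi\ge\frac12\ge c$.

Now assume that there is no upper $2$-estimate.
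By Krivine's theorem there are $p\in[1,2]$ and disjoint $y_w\ge0$, $w\in Q$, such that $\frac12(\E_w\abs{a_w}^p)^{1/p}\le\norm{\sum a_wy_w}\le(\E_w\abs{a_w}^p)^{1/p}$.
Put
\[
b_{w,i}(u)=\frac{w_iu_i}{\sqrt m},\qquad S_w=\sum_{i=1}^mb_{w,i},\qquad g(u)=\sum_{w\in Q}S_w(u)y_w,\qquad\eta=\frac2{\sqrt m}.
\]
Since $p\le2$, the mapping $g$ takes values in $B_Y$ and has the first property in Definition~\ref{d:rough}.
Let $y^*\ge0$ be a norm-one functional that norms $\sum y_w$.
Let $y_w^*$ be its components, given by $y_w^*(z)=\sup_ny^*(z\wedge ny_w)$ for $z\ge0$.
Then $y_w^*(y_{w'})=0$ for $w\ne w'$, $\sum_wy_w^*(y_w)\ge\frac12$, and $\sum_w\abs{y_w^*(z)}\le y^*(\abs z)\le\norm z$ for all $z\in Y$.
With $\psi(t)=\max\{1-\abs t/2,0\}$ define
\[
\vp_w=\sum_{i=1}^mb_{w,i}\,\psi(S_w-b_{w,i}),\qquad\Lambda(G)=\sum_{w\in Q}\E_u\vp_w(u)y_w^*(G(u)).
\]
We have $\abs{\vp_w}\le\abs{S_w}\psi(S_w)+\frac12\sum_ib_{w,i}^2\le1$, so $\abs{\Lambda(G)}\le\norm G_\infty$ for every $G$.
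The function $\psi(S_w-b_{w,i})$ does not depend on $u_i$.
Pairing the points that differ in the $i$th coordinate therefore gives $\abs{\Lambda(G)}\le\frac{\sqrt m}2\Lip G$.
For the same reason $\E_u\vp_wS_w=\frac1m\sum_i\E_u\psi(S_w-b_{w,i})$.
This is at least $\frac12$, because $\E_u\abs{S_w-b_{w,i}}\le1$.
Thus $\Lambda(g)\ge\frac14$, and $\Lip G\le\eta/8$ implies $\norm{G-g}_\infty\ge\Lambda(g)-\Lambda(G)\ge\frac18$.

Finally, let $Y$ be sufficiently euclidean.
There are operators $T\colon\ell_2^m\to Y$ and $R\colon Y\to\ell_2^m$ with $RT=\mathit{Id}$, $\norm T\le1$, and $\norm R\le M$, where $M$ does not depend on $m$.
Put $g(u)=Tu/\sqrt m$, $\eta=2/\sqrt m$, and $\Lambda(G)=\E_u\langle RG(u),u\rangle/\sqrt m$.
Then $\Lambda(g)=1$ and $\abs{\Lambda(G)}\le M\min\{\norm G_\infty,\frac{\sqrt m}2\Lip G\}$, so $c=\frac1{2M}$ works.
\end{proof}

For sufficiently euclidean spaces the next theorem contains \cite[Theorems~23--25]{J}.
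Note that in (a) the set is bounded and the mapping does not depend on a modulus.

\begin{theorem}\label{t:lat}
Let $X$ be an infinite-dimensional Banach space and let $Y$ have rough cubes.
\begin{enumerate}
\item[(a)] There are a bounded closed $A\subset X$ and a Lipschitz $f\colon A\to Y$ satisfying \W{1,1} that has no $C^{1,+}$-smooth extension to any neighbourhood of $0$.
\item[(b)] For every modulus $\om$ there are a bounded closed $A\subset X$ and a Lipschitz $f\colon A\to Y$ satisfying \W{1,1} and \W{2,+} that has no $C^{1,\om}$-smooth extension to any neighbourhood of $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\xi(t)=1$ in (a) and $\xi(t)=\min\{1,\sqrt{\om(t)+t}\}$ in (b).
Let $\eta\le\frac12$, $Q=\{-1,1\}^m$, and $g$ be as in Definition~\ref{d:rough}.
For $z\in\{-1,0,1\}^m$ define
\[
u(z)=(2\abs{z_i}-1)_{i=1}^m\in Q,\qquad v(z)=\bigotimes_{i=1}^m(\cos\eta z_i,\sin\eta z_i)\in\ell_2^{2^m}.
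\]
If $h=h(u(z),u(z'))$, then $\langle v(z),v(z')\rangle\le(\cos\eta)^h\le e^{-\eta^2h/2}$.
So $\norm{v(z)-v(z')}^2\ge\frac12\min\{1,\eta^2h\}$, and
\begin{equation}\label{e:glip}
\norm{g(u(z))-g(u(z'))}\le3\norm{v(z)-v(z')}.
\end{equation}
Let $V$ be the set of all $v(z)$, and for $\de\in(0,1]$ let $V_0$ be a maximal $\de$-separated subset of $V$.
We let $\de$ and $\eta$ run independently through two sequences tending to $0$.
For each $r=4^{-l}$ we place the resulting countably many pairs $(V,V_0)$ at the sites of size $r$, with $X_0=X$.
Write $a(z)=a_{v(z)}$.
Let $A$ consist of $0$ and all the cells.
Put $f(0)=0$ and
\[
f=\kappa\,g(u(z))\ \text{ on the cell centred at }a(z),\qquad\text{where }\kappa=r^2\de\,\xi(r\de).
\]

Let $x,y\in A$ and $t=\norm{y-x}$.
If $x$ and $y$ lie in different cells of one site, then $r\de\le6t$ by \eqref{e:cells}.
Together with \eqref{e:glip} this gives
\[
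\norm{f(y)-f(x)}\le18\kappa t/r\le108\,\xi(6t)t^2.
\]
If $x$ lies in a site of size $r$ and $y$ lies outside it, then $r\le t$ and $\norm{f(x)}\le\xi(t)t^2$.
Thus $\norm{f(y)-f(x)}\le108\,\xi(6t)t^2$ in all cases.
Hence $f$ is Lipschitz and satisfies \W{1,1}, and in (b) also \W{2,+}, with $f_1=0$ and $f_2=0$.

Suppose that $f$ has an extension $F$ of the prohibited class to an open ball $U$ centred at $0$.
Then $DF$ has a modulus $\om'$ with $\om'(t)=o(\xi(t))$, $t\to0+$.
Fix $r$ such that all sites of size $r$ lie in $U$, and consider the one that carries the parameters $\de,\eta$.
For each $z$ there is $v(z')\in V_0$ with $\norm{v(z)-v(z')}<\de$, and $DF(a(z'))=0$.
Therefore
\begin{equation}\label{e:close}
\norm{DF(a(z))}\le\om'(r\de),\qquad\Bigl\|\frac1\kappa F(a(z))-g(u(z))\Bigr\|\le\frac{\om'(r\de)}{r\xi(r\de)}+3\de.
\end{equation}
Fix $\de$ for which the last expression is less than $c$; this fixes $\kappa$.
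Let $G(u)$ be the average of $F(a(z))/\kappa$ over all $z$ with $u(z)=u$.
Then $\norm{G-g}_\infty<c$.

The difference of the values of $G$ at two points that differ in the $i$th coordinate is, up to sign, an average of the vectors
\[
\frac1{2\kappa}\bigl(F(a(z+e_i))+F(a(z-e_i))-2F(a(z))\bigr),\qquad z_i=0.
\]
Here $\norm{a(z\pm e_i)-a(z)}\le r\eta$.
Since $v(z+e_i)+v(z-e_i)=2v(z)\cos\eta$, also $\norm{a(z+e_i)+a(z-e_i)-2a(z)}\le r\eta^2$.
Taylor's formula and \eqref{e:close} give $\Lip G\le\frac{r\eta}\kappa\bigl(\om'(r\eta)+\eta\om'(r\de)\bigr)$.
For small $\eta$ this is at most $c\eta$, contrary to the choice of $g$.
\end{proof}

\section{The case of spaces of continuous functions}\label{s:CK}

Recall that $\Omega=[0,\om_0^{\om_0}]$.
We construct operator-valued mappings on cubes that are uniformly Hölder on nets, but cannot be approximated by uniformly equicontinuous mappings.
The first lemma provides a substitute for an orthonormal sequence.
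(For $X=\ell_2$ one may take $x_n^*=e_{2n}$, $\phi(k)=\sqrt k$, and $\al_j=1/\sqrt N$.)

\begin{lemma}\label{l:seq}
Let $X$ be super-reflexive and infinite-dimensional.
There are a weakly null sequence $\{x_n^*\}\subset X^*$, constants $C,q<\infty$, and positive numbers $\phi(k)$ such that $X_0=\bigcap_n\ker x_n^*$ is infinite-dimensional, $\phi(k)\le C(k/N)^{1/q}\phi(N)$ for $k\le N$, and the following holds.
For each $N$ there are $n_0\in\N$ and $\al_1,\dots,\al_N\ge0$ with $\sum\al_j=\phi(N)$ such that whenever $n_0\le n_1<\dots<n_N$,
\begin{enumerate}
\item[(i)] $\norm{\sum_ja_jx_{n_j}^*}\le4\phi(k)$ if $\abs{a_j}\le1$ and at most $k\le N$ of the $a_j$ are non-zero;
\item[(ii)] for each $\ve\in\{-1,1\}^N$ there is $x\in4B_X$ with $x_{n_j}^*(x)=\ve_j\al_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A normalised basic sequence in the reflexive space $X^*$ is weakly null.
Let $\{x_n^*\}$ be a subsequence of its even terms that generates a spreading model $\{e_j\}$ (see e.g.\ \cite[Section~11.3]{AK}).
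The closed span of $\{x_n^*\}$ has infinite codimension, so by reflexivity $\dim X_0=\infty$.
The basis $\{e_j\}$ is isometrically equivalent to its subsequences.
Since $\{x_n^*\}$ is weakly null, all its coordinate projections are contractive.
Hence multiplying the coefficients by numbers from $[-1,1]$ at most doubles the norm.

Put $\phi(k)=\norm{e_1+\dots+e_k}$; this is non-decreasing in $k$.
The spreading model is finitely representable in $X^*$, so it has some cotype $q<\infty$.
The cotype inequality for $m$ consecutive blocks of length $k$ gives $m^{1/q}\phi(k)\le C\phi(mk)$, and we take $m=\lfloor N/k\rfloor$.

Choose $n_0$ so that the norms of $\sum a_jx_{n_j}^*$ and $\sum a_je_j$ always differ by a factor of at most $2$.
This gives (i).
Let $e^*$ be a norm-one functional with $e^*(e_1+\dots+e_N)=\phi(N)$, and put $\al_j=e^*(e_j)$.
Then $\phi(N)-\al_j\le\norm{\sum_{i\ne j}e_i}\le\phi(N)$, so $\al_j\ge0$.
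The functional $\sum a_jx_{n_j}^*\mapsto\sum a_j\ve_j\al_j$ has norm at most $4$.
Now (ii) follows from the Hahn--Banach theorem and reflexivity.
\end{proof}

The next lemma is the heart of the paper.
Informally, a point $t=(n_1,n_2,\dots)$ of a countable compact space is revealed one term at a time, and it determines a branch in a binary tree.
Continuity in $t$ forces an approximation to commit itself at a node before it learns where the branch turns.
The branch turns to $1$ at a small random set of nodes, and the signs at all these nodes are changed by a single coordinate of the cube.

\begin{lemma}\label{l:core}
Let $X$, $X_0$, and $q$ be as in Lemma~\ref{l:seq}.
Suppose that $Y$ contains an isomorphic copy of $C(\Omega)$ and that $B_{Y^*}$ is weak$^*$ sequentially compact.
There are $C,c>0$ such that for all integers $1\le d\le N$ there are a cube $Q$ and $L\colon Q\to\mc L(X;Y)$ with the following properties:
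each $L(u)$ vanishes on $X_0$, $\norm L_\infty\le C$,
\begin{equation}\label{e:Lup}
\norm{L(u)-L(u')}\le C\min\Bigl\{1,\frac{d+h(u,u')}N\Bigr\}^{1/q}\quad\text{for all }u,u'\in Q,
\end{equation}
and
\begin{equation}\label{e:Llow}
\norm{\wt L-L}_\infty+\frac Nd\Lip\wt L\ge c\quad\text{for every }\wt L\colon Q\to\mc L(X;Y).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: iterated limits.}
Take $n_0$ and $\al_j$ from Lemma~\ref{l:seq}.
Let $K$ be the family of all subsets of $\{n_0,n_0+1,\dots\}$ with at most $N+1$ elements, with the topology inherited from $\{0,1\}^\N$.
We write its points as increasing sequences $t=(n_1,\dots,n_{\abs t})$, and $tn$ denotes $t$ with $n$ appended.
The space $K$ is homeomorphic to the clopen subset $[0,\om_0^{N+1}]$ of $\Omega$.
So there is a linear $J\colon C(K)\to Y$ with $\norm\vp\le\norm{J\vp}\le\lambda\norm\vp$, where $\lambda$ does not depend on $N$.

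Let $\abs t=N+1$.
Choose $y_t^*\in B_{Y^*}$ with $y_t^*(J\vp)=\vp(t)$ for all $\vp\in C(K)$.
For $\ve\in\{-1,1\}^N$ let $g(\ve,t)\in4B_X$ be the vector from Lemma~\ref{l:seq}(ii) for $n_1,\dots,n_N$, chosen so that $g(-\ve,t)=-g(\ve,t)$.
Put $w_j(t)=\E_\ve\ve_jg(\ve,t)$ for $1\le j\le N$, so that $x_{n_j}^*(w_j(t))=\al_j$.

We apply the diagonal procedure successively for $k=N,N-1,\dots,1$.
It yields an infinite set $\M$ such that for every $\tau\subset\M$ with $\abs\tau=k\in\{1,\dots,N\}$ and every $j$ we can define
\[
y_\tau^*=w^*\text{-}\lim_{n\in\M}y_{\tau n}^*,\qquad w_j(\tau)=w\text{-}\lim_{n\in\M}w_j(\tau n).
\]
The equality $x_{n_j}^*(w_j(\tau))=\al_j$ persists for $\tau=(n_1,\dots,n_k)$ with $k\ge j$.
Split $\M$ into two infinite sets $\M_0$ and $\M_1$, and let $\chi\colon\N\to\{0,1\}$ be the indicator function of $\M_1$.

\emph{Step 2: definition of $L$.}
For $t\in K$ and $1\le j\le\min\{\abs t,N\}$ put $s_j(t)=(\chi(n_2),\dots,\chi(n_j))$.
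This is a binary word of length $j-1$ that depends only on $n_1,\dots,n_j$.
For $\abs t=N+1$ put also $\beta(t)=(\chi(n_2),\dots,\chi(n_{N+1}))\in\{0,1\}^N$.
We write $s\preceq\beta$ if $s$ is an initial segment of $\beta$.
Let $\mc S$ be the set of binary words of length less than $N$ that contain fewer than $d$ ones.
For $s\in\mc S$ of length $j-1$ and $x\in X$ define
\[
(S_sx)(t)=\begin{cases}x_{n_j}^*(x)/\phi(N)&\text{if $\abs t\ge j$ and $s_j(t)=s$,}\\0&\text{otherwise.}\end{cases}
\]
The sets $\{t\in K;\ t\text{ begins with }\tau\}$, $\abs\tau=j$, are clopen and pairwise disjoint.
The function $S_sx$ is constant on each of them and vanishes elsewhere, and these constants tend to $0$ because $x_n^*(x)\to0$.
So $S_sx\in C(K)$, and $T_s=JS_s\in\mc L(X;Y)$ vanishes on $X_0$.

Let $Q=\{-1,1\}^I$, where $I=\mc S\cup\{0,1\}^N$, and define
\[
\sg_s(u)=u_s\prod_{\beta\in\{0,1\}^N,\ s1\preceq\beta}u_\beta\quad(s\in\mc S),\qquad L(u)=\sum_{s\in\mc S}\sg_s(u)T_s.
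\]
Because of the factors $u_s$, the functions $\sg_s$ are independent symmetric signs on $Q$.

At a given $t\in K$ only the words $s=s_j(t)$ contribute to $\sum_s\sg_s(u)(S_sx)(t)$, and they all lie on one branch $\beta\in\{0,1\}^N$.
Thus $\norm{L(u)}\le4\lambda$ by Lemma~\ref{l:seq}(i).
Let us count the words $s\in\mc S$, $s\preceq\beta$, with $\sg_s(u)\ne\sg_s(u')$.
There are at most $d$ words $s\in\mc S$ with $s1\preceq\beta$, since they contain different numbers of ones.
Among the words with $s0\preceq\beta$, each coordinate of $u$ influences at most one $\sg_s$.
This is clear for the coordinates in $\mc S$, while $u_{\beta'}$ can influence only the word at which $\beta$ and $\beta'$ split.
So the count is at most $k=\min\{N,d+h(u,u')\}$.
Hence $\norm{L(u)-L(u')}\le8\lambda\phi(k)/\phi(N)$, which proves \eqref{e:Lup}.

\emph{Step 3: a random point of $K$.}
Let $\wt L$ be given.
Put $\wt T_s=\E_u\sg_s(u)\wt L(u)$ for $s\in\mc S$, and $\wt T_s=0$ for the other words.
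Fix $\eta>0$ and put $p=\frac d{2N}$.
By induction we choose finitely supported probability measures $\nu_1,\dots,\nu_{N+1}$ on $\M$, each supported to the right of the preceding one.
From now on $n_1,n_2,\dots$ are independent random integers with these distributions.

Let $\nu_1$ be any point mass.
Suppose that $\nu_1,\dots,\nu_k$ are chosen, $k\le N$.
For $n\in\supp\nu_k$ put
\[
z_k(n)=\E\,w_k(n_1,\dots,n_{k-1},n),\qquad\text{so that }x_n^*(z_k(n))=\al_k.
\]
We require that $\nu_{k+1}(\M_1)=p$, and that for all $\tau\in\supp\nu_1\times\dots\times\supp\nu_k$, $j\le k$, and $s\in\mc S$
\begin{gather}
\bigl|(y_{\tau n}^*-y_\tau^*)(\wt T_sz_j(\tau_j))\bigr|\le\eta\quad\text{for }n\in\supp\nu_{k+1},\label{e:c1}\\
\Bigl\|\int w_j(\tau n)\,\mathrm d\nu_{k+1}(n)-w_j(\tau)\Bigr\|\le\eta.\label{e:c2}
\end{gather}
These are finitely many conditions, and \eqref{e:c1} holds for all large $n\in\M$.
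By Mazur's theorem, applied in a finite power of $X$, every tail of $\M_i$, $i=0,1$, carries a finitely supported probability measure $\nu^i$ that satisfies \eqref{e:c2}.
So we can take $\nu_{k+1}=(1-p)\nu^0+p\nu^1$.

Let $t=(n_1,\dots,n_{N+1})$, and abbreviate $z_j=z_j(n_j)$, $s_j=s_j(t)$, and $\beta=\beta(t)$.
Iterating \eqref{e:c2} we get $\norm{\E(w_j(t)\mid n_j)-z_j}\le N\eta$.
Let $\ve\in\{-1,1\}^N$ be uniformly distributed and independent of $t$.
Then $g(\ve,t)$ is a function of the independent variables $\xi_j=(\ve_j,n_j)$, $j\le N$.
Since it is odd in $\ve$, it has mean zero and $\E(g\mid\xi_j)=\ve_j\E(w_j(t)\mid n_j)$.
By Fact~\ref{f:Pis} the quantity $Z(t)=\E_\ve\norm{\sum_j\ve_jz_j}$ satisfies
\begin{equation}\label{e:Z}
\E Z(t)\le4K_X+N^2\eta.
\end{equation}

\emph{Step 4: the lower estimate.}
Put $a_j=y_t^*(\wt T_{s_j}z_j)$.
Fix $t$ for a moment and let $D_0=\{j\le N;\ s_j\in\mc S\}$.
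For $D\subset D_0$ put $v_D(u)=\sum_{j\in D}\sg_{s_j}(u)z_j$.
The signs are independent and symmetric, so $\E_u\norm{v_D(u)}\le Z(t)$.
Moreover,
\[
\E_uy_t^*\bigl(\wt L(u)v_D(u)\bigr)=\sum_{j\in D}a_j,\qquad
\E_uy_t^*\bigl(L(u)v_D(u)\bigr)=\sum_{j\in D}y_t^*(T_{s_j}z_j)=\sum_{j\in D}\frac{\al_j}{\phi(N)}.
\]
We use this twice, recalling that $a_j=0$ for $j\notin D_0$.
First take $D=D_0$ and subtract the two equalities.
Then take $D=\{j\in D_0;\ \beta_j=1\}$ and note that changing the single coordinate $u_\beta$ changes the sign of $v_D(u)$.
We obtain
\begin{equation}\label{e:two}
\sum_{j=1}^Na_j\ge\sum_{j\in D_0}\frac{\al_j}{\phi(N)}-\norm{\wt L-L}_\infty Z(t),\qquad\sum_{j=1}^N\beta_ja_j\le\frac12Z(t)\Lip\wt L.
\end{equation}

Now we average over $t$.
The expected number of ones in $s_j$ is at most $pN=d/2$.
By Markov's inequality $j\in D_0$ with probability at least $\frac12$, whence $\E\sum_{j\in D_0}\al_j/\phi(N)\ge\frac12$.
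By \eqref{e:c1}, $a_j$ differs by at most $N\eta$ from $y_{(n_1,\dots,n_j)}^*(\wt T_{s_j}z_j)$.
The latter is a function of $n_1,\dots,n_j$, and so it is independent of $\beta_j=\chi(n_{j+1})$.
As $\E\beta_j=p$, we get $\abs{\E(\beta_j-p)a_j}\le N\eta$.
Therefore \eqref{e:two} yields
\[
\frac12-\norm{\wt L-L}_\infty\E Z\le\sum_j\E a_j\le\frac1p\sum_j\E\beta_ja_j+\frac{N^2\eta}p\le\frac Nd\Lip\wt L\cdot\E Z+\frac{N^2\eta}p.
\]
Using \eqref{e:Z} and letting $\eta\to0$ we arrive at \eqref{e:Llow} with $c=1/(8K_X)$.
\end{proof}

\begin{theorem}\label{t:CK}
Let $X$ be an infinite-dimensional Banach space and let $Y$ contain an isomorphic copy of $C(\Omega)$.
Suppose that $B_{Y^*}$ is weak$^*$ sequentially compact (e.g.\ $Y$ is separable), or that the copy is complemented.
Then there are a bounded closed $A\subset X$ and a Lipschitz $f\colon A\to Y$ that satisfies \W{k,1} for every $k\in\N$, but has no $C^{1,+}$-smooth extension to any neighbourhood of $0$.
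\end{theorem}
\begin{proof}
Composing with the projection reduces the complemented case to the separable space $Y=C(\Omega)$.
So we assume that $B_{Y^*}$ is weak$^*$ sequentially compact.

Suppose first that $X$ is not super-reflexive, and fix $y_0\in Y\setminus\{0\}$.
Let $A$ consist of $0$ and of the sets $\{b\}\cup\bigl(B(b,2r)\setminus U(b,r)\bigr)$ for all sites $B(b,2r)$.
Put $f(b)=e^{-1/r}y_0$ at the centres and $f=0$ elsewhere.
Then $f$ is Lipschitz and satisfies each \W{k,1} with $f_j=0$ for $j\ge1$.
A $C^{1,+}$-smooth extension near $0$, restricted to a small site and composed with a functional, would give a $C^{1,+}$-smooth bump function on $X$.
Such a bump exists only on super-reflexive spaces (\cite[Theorem~V.3.2]{DGZ}).

Now let $X$ be super-reflexive, and let $X_0$ be from Lemma~\ref{l:seq}.
Define
\[
\Theta(t)=\sum_{j=1}^\infty\frac{\exp(-2^jt)}{j(j+1)},\qquad\vartheta(t)=\sqrt{2-2\Theta(t)}.
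\]
The function $\vartheta$ is increasing, $\vartheta(0+)=0$, and $\vartheta(2^{-j})^2\ge2(1-e^{-1})/j\ge1/j$.
Hence $\min\{1,2t\}^{1/q}\le C_k\vartheta(t)^k$ for all $t\ge0$ and $k\in\N$.

Let $d\le N$, and let $Q$ and $L$ be given by Lemma~\ref{l:core}.
For $a\ge0$ the matrix $(e^{-ah(u,u')})_{u,u'\in Q}$ is a tensor power of a positive semi-definite $2\times2$ matrix.
So the matrix $(\Theta(h(u,u')/N))$ is positive semi-definite.
Therefore there are unit vectors $v(u)$ in a Hilbert space with
\[
\norm{v(u)-v(u')}=\vartheta\bigl(h(u,u')/N\bigr).
\]
Let $Q_0$ be a maximal subset of $Q$ with mutual Hamming distances at least $d$.
By \eqref{e:Lup},
\begin{equation}\label{e:flat}
\norm{L(u)-L(u')}\le C_k\norm{v(u)-v(u')}^k\quad\text{for }u,u'\in Q_0,
\end{equation}
with $C_k$ independent of $d$ and $N$.

For each $r=4^{-l}$ place the pairs $(v(Q),v(Q_0))$, for all $d\le N$, at the sites of size $r$.
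Write $a(u)=a_{v(u)}\in X_0$ and $\kappa=e^{-1/r}$.
Let $A$ consist of $0$ and all the cells.
Put $f_1(0)=0$ and $f_1=\kappa L(u)$ on the cell centred at $a(u)$, and define $f(x)=f_1(x)[x]$.
We claim that for every $k$
\begin{equation}\label{e:f1}
\norm{f_1(y)-f_1(x)}\le C_k'\norm{y-x}^k,\quad x,y\in A.
\end{equation}
Note that $e^{-1/r}\le k!\,r^k$.
For points of one site the claim follows from \eqref{e:flat} and \eqref{e:cells}.
Otherwise we use that $\norm{f_1}\le Ce^{-1/r}$ on a site of size $r$, and that the rest of $A$ is at distance at least $r$ from this site.

If $f_1(x)\ne f_1(y)$, then $x$ and $y$ do not lie in the same cell.
The cells are centred in $X_0$, so in this case $\dist(y,X_0)\le\norm{y-x}$, again by \eqref{e:cells} and the separation of the sites.
All values of $f_1$ vanish on $X_0$, and thus
\[
\norm{f(y)-f(x)-f_1(x)[y-x]}=\norm{(f_1(y)-f_1(x))[y]}\le C_k'\norm{y-x}^{k+1}.
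\]
Together with \eqref{e:f1} this is \W{k,1} with $f_j=0$ for $j\ge2$.
Since $A$ and $f_1$ are bounded, $f$ is Lipschitz.

Suppose that $F$ extends $f$ to an open ball $U$ centred at $0$ and that $DF$ has a modulus $\om$.
Fix $r$ such that all sites of size $r$ lie in $U$; this fixes $\kappa$.
At the site that carries $d$ and $N=Md$, $M\in\N$, define $\wt L(u)=DF(a(u))/\kappa$ for all $u\in Q$.
As $f$ is linear on each cell, $\wt L=L$ on $Q_0$.
Every point of $Q$ is within Hamming distance $d$ of $Q_0$.
So \eqref{e:Llow} and \eqref{e:Lup} give
\[
c\le\norm{\wt L-L}_\infty+M\Lip\wt L\le\frac{\om\bigl(r\vartheta(\frac1M)\bigr)}\kappa+C\Bigl(\frac2M\Bigr)^{1/q}+\frac M\kappa\,\om\Bigl(r\vartheta\Bigl(\frac1{Md}\Bigr)\Bigr).
\]
Letting first $d\to\infty$ and then $M\to\infty$ we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) If $Y$ is not lattice isomorphic to an AM-space, then Lemma~\ref{l:rough} and Theorem~\ref{t:lat} apply.
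Otherwise $Y$ is isomorphic to $C(K)$ for an infinite metrisable compact $K$, because every separable AM-space is isomorphic to a $C(K)$ space by Y.~Benyamini's theorem \cite{Be}.
If $K$ is uncountable, then $C(K)$ contains every separable Banach space.
If $K$ is countable, then $C(K)$ is isomorphic to $c_0$ or contains $C(\Omega)$ (\cite{BP}).
As $Y$ is not isomorphic to $c_0$, Theorem~\ref{t:CK} applies.

In both cases there is a mapping on a bounded closed set that satisfies \W{1,1} and has no $C^{1,+}$-smooth extension.
Since $\om$ is non-degenerate, a positive multiple of this mapping satisfies \W{1,\om}.
In both cases there is also a mapping that satisfies \W{2,+}, and hence \W2, but has no extension with a Lipschitz derivative near $0$.
In particular it has no $C^2$-smooth extension.

(b) If the theorem holds for $(X,Y)$, then it holds for $(X,\R)$, because $Y$ contains a complemented line.
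The rest follows from (a) and Proposition~\ref{p:transfer}.

(c) Combine (a) with Theorem~\ref{t:pos2}.
\end{proof}

Theorem~\ref{t:CK} and Remark~\ref{r:BD} exclude the two most obvious answers to the following question, which we leave open.

\begin{problem}
Describe in linear terms all Banach spaces $Y$ such that the $C^{1,1}$ Whitney extension theorem holds for $(\ell_2,Y)$.
\end{problem}

\end{document}
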